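\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\vir}{{\rm vir}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}

\title{Motives of Kronecker moduli of arbitrary slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We express the generating series of motives of Kronecker moduli spaces of any slope through an explicit hook length sum over partitions. For $m$ arrows and slope $b/a$ with $mab>a^2+b^2$, we prove that the framed series satisfies an algebraic $q$-difference equation of order $2(mab-a^2-b^2)$, and none of smaller order.
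\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Kronecker moduli space $K^{(m)}_{d,e}$ is the quotient of the set of semistable $m$-tuples of linear maps $\CC^d\to\CC^e$ by base change. For coprime $d$ and $e$, its Betti numbers are given by an alternating sum coming from the Harder--Narasimhan recursion, see \cite{ReHN}. That formula says little about the generating series obtained by letting $(d,e)$ run along a ray. On the level of Euler characteristics, these series are known explicitly for slope one, see \cite{ReFE,Weist}. For other slopes there is a combinatorial model, see \cite{BLM,BLMMR}, and there are algebraicity results, see \cite{Ma,Okada}.

On the level of motives, Astruc, Chapoton, Martinez and Reineke treat the central slope $d=e$, with one framing vector. They prove in \cite[Theorem 1.1]{ACMR} that the generating series of virtual motives satisfies
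\begin{equation}\label{acmr}
F(t)=\prod_{i=1}^m\Bigl(1-v^{2i-m-1}t\prod_{j=1}^{m-2}F\bigl(v^{2i-2j-2}t\bigr)\Bigr)^{-1},
\end{equation}
where $q=v^2$ is the Lefschetz motive. Their proof combines dualities in a way which is particular to this slope. We improve their theorem in two respects, both for all slopes and all framings. We compute the series in closed form, and we show that it satisfies a single algebraic $q$-difference equation, whose minimal order we determine.

Fix $m\geq1$, coprime positive integers $a,b$, and a framing datum $0\neq{\bf n}=(n_1,n_2)\in\mathbb{N}^2$. Put
$$N=mab-a^2-b^2,\qquad n=n_1a+n_2b.$$
The series of semistable stacks and of framed moduli spaces of slope $b/a$ (see Section~\ref{sec2}) are
$$A(t)=1+\sum_{d\geq1}\frac{\bigl[\Hom(\CC^{da},\CC^{db})^m_{\rm sst}\bigr]_\vir}{[\GL_{da}(\CC)\times\GL_{db}(\CC)]_\vir}\,t^d,\qquad
F(t)=1+\sum_{d\geq1}\bigl[K^{(m),{\bf n}}_{da,db}\bigr]_\vir\,t^d.$$
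Write $\{k\}=v^k-v^{-k}$. For a partition $\lambda$, let $c(\lambda)=\sum_{(i,j)\in\lambda}(j-i)$, and let $h(\square)$ be the hook length of a box. If $\lambda$ has empty $k$-core, that is, if it can be dismantled by removing rim hooks of size $k$, put
$$s^{(k)}_\lambda=\sgn_k(\lambda)\prod_{\mu}\frac{v^{-c(\mu)}}{\prod_{\square\in\mu}\{h(\square)\}}.$$
Here $\mu$ runs through the $k$ components of the $k$-quotient of $\lambda$, and $\sgn_k(\lambda)$ is the product of $(-1)^{\text{number of rows}-1}$ over the removed rim hooks. For all other $\lambda$, put $s^{(k)}_\lambda=0$.

\begin{theorem}\label{closed}
Define
$$\tau(t)=\sum_\lambda s^{(a)}_\lambda s^{(b)}_\lambda\,q^{mc(\lambda)/ab}\,t^{|\lambda|/ab}\in\QQ(v)[[t]].$$
Then
$$A(t)=\frac{\tau(v^mt)}{\tau(v^{-m}t)}\qquad\text{and}\qquad F(t)=\frac{\tau(v^{m+n}t)\,\tau(v^{-m-n}t)}{\tau(v^{m-n}t)\,\tau(v^{n-m}t)}.$$
\end{theorem}

For $N\leq0$, the series $F(t)$ is a rational function (see the end of Section~\ref{sec5}). In all other cases, the following holds.

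\begin{theorem}\label{order}
Assume $N>0$. There is a non-zero polynomial $P$ over $\QQ(v)$ such that
$$P\bigl(t,F(t),F(qt),\ldots,F(q^{2N}t)\bigr)=0.$$
The order $2N$ is minimal. In fact, the series $F(t),F(qt),\ldots,F(q^{2N-1}t)$ and all their derivatives are algebraically independent over $\QQ(v,t)$.
\end{theorem}

For the central slope, \eqref{acmr} follows from Theorem~\ref{closed} by a three-term identity for $\tau$. Its order is $2m-4=2N$, so it is optimal by Theorem~\ref{order}. For a general slope, we obtain the solution and the order of the equation explicitly, but not the polynomial $P$ itself.

For $a=b=1$, the series $\tau$ is, up to normalization, the topological string partition function of the local curve $\mathcal{O}_{\mathbb{P}^1}(m-2)\oplus\mathcal{O}_{\mathbb{P}^1}(-m)$, see \cite{CGMPS}. Van Garrel, Nabijou and Schuler \cite{GNS} connect this threefold with the central slope, and their all-genus correspondences anticipate this special case of Theorem~\ref{closed}. We make no use of Gromov--Witten theory. Instead, we read the wall-crossing formula as the Gauss decomposition of an infinite matrix. Passing from such a decomposition to tau functions and to band matrices is a standard technique for the Toda hierarchy, see \cite{UT}, and see \cite{NT} for its combination with the quantum torus.

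Section~\ref{sec2} collects the known facts which we need. Theorem~\ref{closed} is proved in Section~\ref{sec3}, together with a closed formula for the motive of every coprime Kronecker moduli space. In Section~\ref{sec4}, we attach four band matrices to each slope and bound the dimension of their commutant. This bound leads to Theorem~\ref{order} in Section~\ref{sec5}. Section~\ref{sec6} returns to the central slope.

\section{Recollections on Kronecker moduli}\label{sec2}

\subsection{Moduli spaces and their motives}

Our conventions are those of \cite[Section 2]{ACMR}. We put $v=-\mathbb{L}^{1/2}$, and $[Z]_\vir=v^{-\dim Z}[Z]$ for an irreducible variety $Z$. All motives which occur are rational functions of $v$, and we regard them as elements of $\QQ(v)$.

A tuple $(f_k)\in\Hom(\CC^d,\CC^e)^m$ has slope $e/d$. It is semistable if $\dim\sum_kf_k(S)\geq\frac ed\dim S$ for all subspaces $S\subset\CC^d$. The framed moduli space $K^{(m),{\bf n}}_{d,e}$ classifies semistable tuples together with $n_1$ vectors in $\CC^d$ and $n_2$ vectors in $\CC^e$, which are not all zero and do not all lie in a proper subrepresentation of the same slope. If non-empty, $K^{(m),{\bf n}}_{da,db}$ is smooth, projective and irreducible of dimension $Nd^2+nd$. By \cite[Theorem 5.2]{ER}, in the form \cite[Theorem 2.5]{ACMR}, we have
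\begin{equation}\label{framed}
F(t)=A(v^nt)/A(v^{-n}t).
\end{equation}

If $N>0$, every $(da,db)$ is a Schur root, see \cite{Kac}, and so stable representations of this dimension vector exist, see \cite[Theorem 6.1]{Scho}. The framed moduli spaces are then non-empty. Passing to Poincar\'e polynomials gives the following.

\begin{lemma}\label{degree}
If $N>0$, the coefficient $f_d$ of $t^d$ in $F(t)$ is a Laurent polynomial in $v$ with highest exponent $Nd^2+nd$ and lowest exponent $-(Nd^2+nd)$.
\end{lemma}

\subsection{The wall-crossing formula}

We multiply monomials by the rule
\begin{equation}\label{torus}
\bx^{(d,e)}\bx^{(d',e')}=v^{m(ed'-de')}\bx^{(d+d',e+e')},
\end{equation}
and put $x=\bx^{(1,0)}$ and $y=\bx^{(0,1)}$. The series
$$E(z)=\sum_{d\geq0}\frac{v^{-d^2}z^d}{(1-q^{-1})\cdots(1-q^{-d})}=\prod_{k\geq0}\bigl(1+v^{-2k-1}z\bigr)$$
satisfies $E(qz)=(1+vz)E(z)$. The motivic generating series of all representations of the Kronecker quiver is $E(y)E(x)$. Writing $A_{a,b}$ for the series $A$ of slope $b/a$, the Harder--Narasimhan recursion (see \cite{ReHN} and \cite[Theorem 2.3]{ACMR}) reads
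\begin{equation}\label{wall}
E(y)E(x)=E(x)\cdot\prod^{\rightarrow}_{b'/a'\in\QQ_{>0}}A_{a',b'}\bigl(\bx^{(a',b')}\bigr)\cdot E(y),
\end{equation}
where $b'/a'$ increases from left to right.

\subsection{Schur functions}

Define $h^{(k)}_r$, for $r\in\ZZ$, by $\sum_rh^{(k)}_rz^r=E(z^k)$.

\begin{lemma}\label{schur}
If $\lambda$ has at most $M$ parts, then $\det\bigl(h^{(k)}_{\lambda_r-r+s}\bigr)_{1\leq r,s\leq M}=s^{(k)}_\lambda$.
\end{lemma}

\begin{proof}
For $k=1$, the dual Jacobi--Trudi formula identifies the determinant with the Schur function of the conjugate partition, evaluated at $v^{-1},v^{-3},\ldots$. This value is $v^{-c(\lambda)}/\prod_\square\{h(\square)\}$ by \cite[I.3, Example 2]{Mac}. For general $k$, we use Littlewood's theorem, see \cite[I.5, Example 24]{Mac}. It concerns the endomorphism of the ring of symmetric functions sending $h_r$ to $h_{r/k}$ if $k\mid r$, and to $0$ otherwise. The image of $s_\lambda$ is $0$ if the $k$-core of $\lambda$ is non-empty, and is $\sgn_k(\lambda)\prod_\mu s_\mu$ otherwise, with $\mu$ running through the $k$-quotient.
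\end{proof}

The numbers $j-i$ along a rim hook of size $k$ are $k$ consecutive integers. Hence $k$ divides $|\lambda|$ and $2c(\lambda)$ whenever $s^{(k)}_\lambda\neq0$. As $a$ and $b$ are coprime, $\tau(t)$ does lie in $\QQ(v)[[t]]$.

\section{Wall-crossing and determinants}\label{sec3}

We allow fractional exponents, since they will be needed in Section~\ref{sec4}. Put $L=2mab$ and $\KK=\QQ(v^{1/L})((t^{1/L}))$, and let $\nu$ be the valuation of $\KK$ with $\nu(t)=1$. Let $\mathbb{T}$ be the algebra of series $\sum_\gamma c_\gamma\bx^\gamma$ over $\QQ(v^{1/L})$ whose support lies in $\frac1m\ZZ^2$ and is bounded below in both coordinates. The multiplication is \eqref{torus}. Consider the linear forms
$$\Theta(d,e)=m(bd-ae),\qquad\kappa(d,e)=\frac{bd+ae}{2ab}.$$
They are linearly independent, and $\Theta(a,b)=0$, $\kappa(a,b)=1$. To $B=\sum_\gamma c_\gamma\bx^\gamma\in\mathbb{T}$ we associate the $\ZZ\times\ZZ$ matrix over $\KK$ with entries
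\begin{equation}\label{matrix}
B_{ij}=\sum_{\Theta(\gamma)=i-j}c_\gamma\,(v^{i+j}t)^{\kappa(\gamma)}.
\end{equation}

\begin{lemma}
We have $(BB')_{ij}=\sum_kB_{ik}B'_{kj}$, the sum converging in $\KK$.
\end{lemma}

\begin{proof}
Only finitely many exponents of an element of $\mathbb{T}$ have $\kappa$ below a given bound. So it suffices to treat monomials with exponents $\gamma=(d,e)$ and $\gamma'=(d',e')$. Only $k=i-\Theta(\gamma)=j+\Theta(\gamma')$ can contribute. The claim then follows from $\kappa(\gamma)\Theta(\gamma')-\Theta(\gamma)\kappa(\gamma')=m(ed'-de')$.
\end{proof}

We use the same letter for an element of $\mathbb{T}$ and for its matrix. We write \eqref{wall} as
\begin{equation}\label{gauss}
g:=E(y)E(x)=UV,
\end{equation}
where $U$ collects the factors of slope less than $b/a$, including $E(x)$, and $V$ collects the others. The supports of $U^{\pm1}$ lie in the cone spanned by $(1,0)$ and $(a,b)$. Those of $V^{\pm1}$ lie in the cone spanned by $(a,b)$ and $(0,1)$. The matrix $U$ is lower triangular with diagonal entries $1$, and $V$ is upper triangular with
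\begin{equation}\label{diag}
V_{jj}=A(q^jt).
\end{equation}
The matrices $g$, $U^{\pm1}$, $V^{\pm1}$ come from power series in $x$ and $y$. Therefore their entries at $(i,j)$ vanish unless $i\equiv j\bmod m$, and have valuation at least $|i-j|/L$.

\begin{proof}[Proof of Theorem~\ref{closed}]
Let $I=\{0,-m,\ldots,-m(M-1)\}$ and $D_M(t)=\det(g_{ij})_{i,j\in I}$. The column of index $0$ in the identity $gV^{-1}=U$ gives
$$\sum_{j\in I}g_{ij}(V^{-1})_{j0}\equiv\delta_{i0}\pmod{t^{M/2ab}}\qquad(i\in I).$$
We have $(V^{-1})_{00}=A(t)^{-1}$, and $g_{i-m,j-m}(t)=g_{ij}(q^{-m}t)$ by \eqref{matrix}. Cramer's rule thus yields
\begin{equation}\label{cramer}
D_M(t)\equiv A(t)\,D_{M-1}(q^{-m}t)\pmod{t^{M/2ab}}.
\end{equation}

We now compute $D_M$ from $g=E(y)E(x)$. With $\omega_k=(v^{mk^2}t^k)^{1/2ab}$, formula \eqref{matrix} gives
$$E(y)_{mi,mk}=h^{(a)}_{k-i}\,\omega_k/\omega_i,\qquad E(x)_{mk,mj}=h^{(b)}_{k-j}\,\omega_k/\omega_j.$$
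The Cauchy--Binet formula writes $D_M$ as a sum over $k_1>\cdots>k_M\geq1-M$. We put $k_r=\lambda_r-r+1$ for a partition $\lambda$ with at most $M$ parts. Then
$$\sum_r\bigl(k_r-(1-r)\bigr)=|\lambda|,\qquad\sum_r\bigl(k_r^2-(1-r)^2\bigr)=2c(\lambda)+|\lambda|.$$
By Lemma~\ref{schur}, we obtain $D_M(t)=\tau_M(v^mt)$, where $\tau_M$ is the part of $\tau$ indexed by partitions with at most $M$ parts. Letting $M\to\infty$ in \eqref{cramer} gives $\tau(v^mt)=A(t)\tau(v^{-m}t)$. The formula for $F$ follows by \eqref{framed}.
\end{proof}

The coefficient of $t$ in $A(t)$ is $[K^{(m)}_{a,b}]_\vir/\{1\}$. So the linear term of $\tau$ already gives a formula for all coprime Kronecker moduli.

\begin{corollary}
For coprime $a,b\geq1$, we have
$$\bigl[K^{(m)}_{a,b}\bigr]_\vir=\{1\}\{m\}\sum_{|\lambda|=ab}s^{(a)}_\lambda s^{(b)}_\lambda\,q^{mc(\lambda)/ab}.$$
\end{corollary}

For $(a,b)=(1,2)$, this is $\{m\}\{m-1\}/(\{1\}\{2\})$, the virtual motive of a Grassmannian of planes. For $(a,b)=(2,3)$, eight partitions contribute, and we find
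$$\bigl[K^{(m)}_{2,3}\bigr]_\vir=\frac{\{m\}}{\{1\}\{2\}^2\{3\}}\Bigl(\{5m-4\}+\{3m-4\}-(v+v^{-1})^3\{m-1\}\Bigr).$$
For $m=3$, the coefficients are $1,1,3,3,3,1,1$, in agreement with the table in \cite{ACMR}.

\section{Band matrices and their commutant}\label{sec4}

In this section we assume $N>0$. In particular, $b<ma$ and $a<mb$.

\subsection{Four band matrices}

Put $X=\bx^{(1/m,0)}$ and $Y=\bx^{(0,1/m)}$. Then $X^m=x$, $Y^m=y$, $yX=qXy$ and $Yx=qxY$. The functional equation of $E$ gives
\begin{align*}
E(y)XE(y)^{-1}&=X(1+vy),&E(y)^{-1}X^{-1}E(y)&=(1+vy)X^{-1},\\
E(x)^{-1}YE(x)&=(1+vx)Y,&E(x)Y^{-1}E(x)^{-1}&=Y^{-1}(1+vx).
\end{align*}
These are the usual mutation rules of a quantum cluster algebra of rank two. By \eqref{gauss}, they provide two expressions for each of the following elements:
\begin{equation}\label{four}
\begin{aligned}
B_1&=VXV^{-1}=U^{-1}X(1+vy)U,\\
B_2&=U^{-1}YU=V(1+vx)YV^{-1},\\
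B_3&=U^{-1}X^{-1}U=V\bigl(1+v((1+vx)Y)^m\bigr)X^{-1}V^{-1},\\
B_4&=VY^{-1}V^{-1}=U^{-1}Y^{-1}\bigl(1+v(X(1+vy))^m\bigr)U.
\end{aligned}
\end{equation}
The expression involving $U$ bounds $\Theta$ from below on the support, and the one involving $V$ bounds it from above. So each $B_k$ is a band matrix, that is, it has finitely many non-zero diagonals. It can therefore be multiplied on either side with an arbitrary $\ZZ\times\ZZ$ matrix.

Let $\Gamma=\{(i,j)\in\ZZ^2:i\equiv j\bmod m\}$. Let $\mathcal{S}$ be the $\KK$-vector space of all matrices $w=(w_u)_{u\in\ZZ^2}$ over $\KK$ which vanish outside $\Gamma$ and commute with $B_1,\ldots,B_4$. We do not require $w$ to come from $\mathbb{T}$. The aim of this section is the following bound.

\begin{proposition}\label{commutant}
We have $\dim_\KK\mathcal{S}\leq2N+1$.
\end{proposition}

\subsection{Leading exponents}

Let $B\in\mathbb{T}$ be a non-zero band matrix. By \eqref{matrix}, all entries on its $l$-th diagonal $i-j=l$ have the same valuation $\nu^l(B)$. For $r\in\mathbb{R}$, put
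$$\nu_r(B)=\min_l\bigl(\nu^l(B)+rl\bigr).$$
This is the minimum of $\kappa+r\Theta$ on the support of $B$. If it is attained at a single exponent, we call that exponent \emph{$r$-leading}. Leading exponents add under multiplication. The values of $\kappa+r\Theta$ at $(1,0)$ and $(0,1)$ are
$$\xi=\frac1{2a}+mbr,\qquad\eta=\frac1{2b}-mar,\qquad\text{and they satisfy}\quad a\xi+b\eta=1.$$

\begin{lemma}\label{leading}
The following hold.
\begin{enumerate}
\item The extreme diagonals of $B_1$ are $b-ma$ and $b$, and $\nu_r(B_1)=\xi/m+\min(0,\eta)$. The $r$-leading exponent is $(\frac1m,0)$ if $\eta>0$, and $(\frac1m,1)$ if $\eta<0$.
\item The extreme diagonals of $B_2$ are $-a$ and $mb-a$, and $\nu_r(B_2)=\eta/m+\min(0,\xi)$. The $r$-leading exponent is $(0,\frac1m)$ if $\xi>0$, and $(1,\frac1m)$ if $\xi<0$.
\item If $\xi>0$, then $B_3$ has $r$-leading exponent $(-\frac1m,0)$. If $\eta>0$, then $B_4$ has $r$-leading exponent $(0,-\frac1m)$.
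\end{enumerate}
\end{lemma}

\begin{proof}
By the first expression for $B_1$, its exponents have the form $(\frac1m,\alpha)+\beta(a,b)$ with $\alpha,\beta\geq0$. By the second, they satisfy $\Theta\geq b-ma$, that is, $\alpha\leq1$. Every non-constant term of $U$ is divisible by $x$, so the second expression also shows that $(\frac1m,0)$ and $(\frac1m,1)$ do occur. The value of $\kappa+r\Theta$ at the above exponent is $\xi/m+\alpha\eta+\beta$, and (1) follows. The proof of (2) is symmetric, since every non-constant term of $V$ is divisible by $y$. Part (3) follows from the first expressions for $B_3$ and $B_4$ and the description of the supports of $U^{\pm1}$ and $V^{\pm1}$.
\end{proof}

If $w\in\mathcal{S}$ and $B$ is a power of one of $B_1,\ldots,B_4$, then, for all $(i,j)$,
\begin{equation}\label{rel}
\sum_lB_{i,i-l}\,w_{i-l,j}=\sum_lB_{j+l,j}\,w_{i,j+l}.
\end{equation}
By the choice of $(i,j)$, any given term of this relation can be made to involve any given entry $w_u$. We will sometimes have to separate the two terms with the same index $l$. This is where $q\neq1$ is used.

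\begin{lemma}\label{elim}
Let $B,B'$ be two such powers, and suppose that $\nu^k(B)$ and $\nu^k(B')$ are finite and different. Let $u=(i-k,j)$ lie off the main diagonal. Multiply \eqref{rel} for $B$ by $B'_{j+k,j}$, multiply \eqref{rel} for $B'$ by $B_{j+k,j}$, and subtract. Then the terms with $l=k$ on the right cancel, and those on the left combine to $w_u$ times a coefficient of valuation exactly $\nu^k(B)+\nu^k(B')$.
\end{lemma}

\begin{proof}
The coefficient is $B_{i,i-k}B'_{j+k,j}-B'_{i,i-k}B_{j+k,j}$. Both products have the stated valuation. By \eqref{matrix}, the ratio of their lowest terms is $q^{(i-k-j)(\nu^k(B)-\nu^k(B'))}\neq1$.
\end{proof}

\subsection{A growth estimate}

We denote the Euclidean norm on $\mathbb{R}^2$ by $|\cdot|$.

\begin{lemma}\label{growth}
There are a finite set $\Omega\subset\ZZ^2$ and a constant $C$ such that, for all $w\in\mathcal{S}$ and $u\in\ZZ^2$,
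$$\nu(w_u)\geq\min_{u'\in\Omega}\nu(w_{u'})-C|u|.$$
\end{lemma}

\begin{proof}
Let $\theta=(-\rho,\rho')$ be a unit vector. We claim that there are a finite set $Z_\theta$ of vectors $\sigma$ with $\theta\cdot\sigma<0$, and relations
\begin{equation}\label{reduce}
w_u=\sum_{\sigma\in Z_\theta}c_{u,\sigma}\,w_{u+\sigma}\qquad(w\in\mathcal{S}),
\end{equation}
with $\nu(c_{u,\sigma})$ bounded below independently of $u$. Here $u$ is arbitrary if $\rho\neq\rho'$, and lies off the main diagonal if $\rho=\rho'$.

Relative to $(i,j)$, the terms of index $l$ in \eqref{rel} sit at $(-l,0)$ and $(0,l)$. The scalar products of these vectors with $\theta$ are $\rho l$ and $\rho'l$. For $B_1$ and $B_2$, the maxima of $\rho l$ over the non-zero diagonals are
$$\mu_1(\rho)=\max\bigl(b\rho,(b-ma)\rho\bigr),\qquad\mu_2(\rho)=\max\bigl((mb-a)\rho,-a\rho\bigr).$$

Suppose first that $\rho\neq\rho'$. If $\mu_k(\rho)\neq\mu_k(\rho')$ for $k=1$ or $k=2$, the larger of the two values is positive and is attained at a single term of \eqref{rel} for $B_k$. Solving for this term gives \eqref{reduce}. Otherwise $\rho$ and $\rho'$ have opposite signs, say $\rho>0>\rho'$, and
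$$b\rho=(b-ma)\rho',\qquad(mb-a)\rho=-a\rho'.$$
This is impossible, because the system has determinant $\pm mN$.

If $\rho=\rho'>0$, we apply Lemma~\ref{elim} to $B_1^{mb-a}$ and $B_2^b$ and their common highest diagonal $k=b(mb-a)$. The valuations on this diagonal are the values of $\kappa$ at $(mb-a)(\frac1m,0)$ and $b(1,\frac1m)$. They differ, since these are distinct exponents with the same value of $\Theta$. If $\rho=\rho'<0$, we use $B_1^a$ and $B_2^{ma-b}$ and their common lowest diagonal in the same way. This proves the claim.

By compactness, there are $\beta>0$ and finitely many directions $\theta$, with arcs around them covering the unit circle, such that $\theta'\cdot\sigma\leq-2\beta$ for all $\theta'$ in the arc around $\theta$ and all $\sigma\in Z_\theta$. We choose the arcs around the two directions with $\rho=\rho'$ so that they avoid the main diagonal. For $u$ outside a finite set $\Omega$, we use an arc containing $u/|u|$. Then \eqref{reduce} expresses $w_u$ by entries at positions of norm at most $|u|-\beta$. The lemma follows by induction.
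\end{proof}

\subsection{Proof of Proposition~\ref{commutant}}

We select a distinguished entry of each $w$ by means of a convex weight, as in the Canny--Emiris construction for sparse resultants, see \cite{CE}.

Fix $u_0\in\mathbb{R}^2$ such that $1$ and the coordinates of $u_0$ are linearly independent over $\QQ$. Let $\epsilon\in(0,1]$ be rational. For $0\neq w\in\mathcal{S}$, the function
$$u\longmapsto\nu(w_u)+\epsilon|u-u_0|^2$$
attains a finite minimum, by Lemma~\ref{growth}. Call $u$ an \emph{$\epsilon$-pivot} if it is a minimum point for some $w\neq0$. All pivots lie in $\Gamma$. An element of $\mathcal{S}$ which vanishes at all $\epsilon$-pivots is zero. So it suffices to show that there are at most $2N+1$ of them for small $\epsilon$.

Comparing a pivot $u$ with the points of $\Omega$ gives $\epsilon|u-u_0|^2\leq C|u|+C'$, with $C'$ independent of $w$ and $\epsilon$. Thus $\epsilon u$ is bounded. Consider a sequence $\epsilon\to0$, with pivots $u$ and corresponding matrices $w$, such that $2\epsilon(u-u_0)$ converges to a vector $p=(r,-r')$. The word ``eventually'' refers to this sequence. Put
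$$W(\sigma)=\nu(w_{u+\sigma})-\nu(w_u)+p\cdot\sigma\qquad(\sigma\in\ZZ^2).$$
Then $W(0)=0$, and minimality gives $\liminf W(\sigma)\geq0$ for each fixed $\sigma$. Up to a summand common to all terms, a term of \eqref{rel} with index $l$ which involves $w_{u+\sigma}$ has valuation
$$\nu^l(B)+rl+W(\sigma)\quad\text{on the left},\qquad\nu^l(B)+r'l+W(\sigma)\quad\text{on the right}.$$
In a vanishing sum, the least valuation cannot be attained only once. This has two consequences.

\begin{itemize}
\item[(a)] If $B$ has an $r$-leading exponent, then $\nu_r(B)\geq\nu_{r'}(B)$. The same holds with $r$ and $r'$ exchanged. Otherwise we could place the leading term at $u$, and eventually it would be the only term of least valuation.
\item[(b)] Suppose that $B$ has an $r$-leading exponent $\gamma$ and an $r'$-leading exponent $\gamma'$, and put $\sigma_B=(\Theta(\gamma),\Theta(\gamma'))$. Then $\nu_r(B)=\nu_{r'}(B)$ by (a). Moreover, if $W(\sigma)=0$ eventually, then $W(\sigma\pm\sigma_B)=0$ eventually. Indeed, the positions of the two leading terms differ by $\sigma_B$. If we place one of them at $u+\sigma$, then all non-leading terms eventually have larger valuation, so the other leading term has the same valuation.
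\end{itemize}

Let $\xi,\eta$ and $\xi',\eta'$ be the numbers attached to $r$ and $r'$. We distinguish three cases, using Lemma~\ref{leading} throughout.

\smallskip
\emph{The case $r=r'$.} If $\xi>0$, take $(B,B')=(B_3^a,B_2^b)$. Otherwise $\eta>0$, and we take $(B,B')=(B_1^a,B_4^b)$. In either case, $B$ and $B'$ have distinct $r$-leading exponents on the same diagonal $k=\mp ab$, so that $\nu^k(B)\neq\nu^k(B')$. If $u$ were infinitely often off the main diagonal, Lemma~\ref{elim} would produce a relation in which the term with $w_u$ is the only one of least valuation. So $u$ eventually lies in
$$\Lambda_0=\ZZ(1,1).$$
The two coordinates of $p=(r,-r)$ are then equal, whence $p=p_0:=0$. Now $\xi,\eta>0$, and (b) applies to $B_1$ and $B_2$ with the vectors $(b,b)$ and $(-a,-a)$. These generate $\Lambda_0$.

\smallskip
\emph{The case $r>r'$.} Here $\xi>\xi'$ and $\eta<\eta'$. By (a) for $B_3$, we cannot have $\xi'>0$. By (a) for $B_4$, we cannot have $\eta>0$. So $\xi'\leq0$ and $\eta\leq0$, and therefore $\eta'>0$ and $\xi>0$. Applying (a) to $B_1$ at $r'$ and to $B_2$ at $r$, we find
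$$\xi'\geq\xi+m\eta,\qquad\eta\geq\eta'+m\xi'.$$
This forces $\eta<0$ and $\xi'<0$. Hence (b) applies to $B_1$ and $B_2$, with the vectors
$$\sigma_1=(b-ma,\,b),\qquad\sigma_2=(-a,\,mb-a).$$
They lie in $\Gamma$ and have determinant $-mN$. As $\Gamma$ has index $m$ in $\ZZ^2$, they generate a sublattice $\Lambda_+$ of index $N$ in $\Gamma$. The equalities $\nu_r(B_k)=\nu_{r'}(B_k)$ for $k=1,2$ prescribe rational values for $p\cdot\sigma_1$ and $p\cdot\sigma_2$. Thus $p$ is a rational vector $p_+$ depending only on $m,a,b$.

\smallskip
\emph{The case $r<r'$.} Exchanging the roles of $r$ and $r'$, we obtain a rational vector $p_-$ and a sublattice $\Lambda_-$ of index $N$ in $\Gamma$, the mirror image of $\Lambda_+$.

\smallskip
In all cases, $p=p_*$ for some $*\in\{0,+,-\}$, and (b) shows that $W(\sigma)=0$ eventually for each fixed $\sigma\in\Lambda_*$. For such $\sigma$, the minimality of $u$ reads
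$$|u+\sigma-z_*|\geq|u-z_*|,\qquad\text{where }z_*=u_0+p_*/2\epsilon.$$
Finitely many of these inequalities define the Voronoi cell of $\Lambda_*$. So $u$ is eventually a point of $u+\Lambda_*$ nearest to $z_*$. By the choice of $u_0$, there is only one such point in each coset.

Let $\Pi_\epsilon$ consist of the point of $\Lambda_0$ nearest to $z_0$ and, for both signs, of the points nearest to $z_\pm$ in the $N$ cosets of $\Lambda_\pm$ in $\Gamma$. Then $\Pi_\epsilon$ has at most $2N+1$ elements, and we have shown that $u\in\Pi_\epsilon$ eventually. If there were pivots outside $\Pi_\epsilon$ for arbitrarily small $\epsilon$, the boundedness of $\epsilon u$ would give a sequence contradicting this. The proposition follows. \qed

\section{Difference equations}\label{sec5}

We prove the two halves of Theorem~\ref{order} separately, assuming $N>0$.

\begin{proposition}\label{upper}
The series $F(t),F(qt),\ldots,F(q^{2N}t)$ are algebraically dependent over $\QQ(v,t)$.
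\end{proposition}

\begin{proof}
Let $\KK_0=\QQ(v^{1/L},t^{1/L})\subset\KK$, and let $\delta$ be any derivation of the field $\KK$ which vanishes on $\KK_0$. No continuity is assumed. We apply $\delta$ to matrices entry by entry.

The matrices with finitely many non-zero diagonals above the main one form a ring, in which every entry of a product is a finite sum. So $\delta$ is a derivation of this ring, and the ring contains $U^{\pm1}$. The same holds with ``below'' and $V^{\pm1}$. The matrices of Laurent polynomials in $X$ and $Y$ have entries in $\KK_0$. Therefore \eqref{four} gives
$$[B_k,\,U^{-1}\delta(U)]=\delta(B_k)=[\delta(V)V^{-1},\,B_k]\qquad(k=1,\ldots,4).$$
Consequently,
$$w^\delta=U^{-1}\delta(U)+\delta(V)V^{-1}$$
belongs to $\mathcal{S}$. Its diagonal entries are $w^\delta_{jj}=\delta(V_{jj})/V_{jj}$. By \eqref{framed} and \eqref{diag}, the series $G_j=F(v^nq^jt)$ equals $V_{j+n,j+n}/V_{jj}$, and so
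$$w^\delta_{j+n,j+n}-w^\delta_{jj}=\delta(G_j)/G_j.$$

Suppose that $G_0,\ldots,G_{2N}$ are algebraically independent over $\KK_0$. Since the characteristic is zero, there are derivations $\delta_0,\ldots,\delta_{2N}$ of $\KK$ over $\KK_0$ with $\delta_i(G_i)=G_i$ and $\delta_i(G_j)=0$ for $j\neq i$. By the last formula, the matrices $w^{\delta_0},\ldots,w^{\delta_{2N}}$ and the identity matrix are $2N+2$ linearly independent elements of $\mathcal{S}$. This contradicts Proposition~\ref{commutant}.

As $\KK_0$ is algebraic over $\QQ(v,t)$, the $G_j$ are algebraically dependent over $\QQ(v,t)$. It remains to replace $t$ by $v^{-n}t$.
\end{proof}

For the lower bound, we compare Lemma~\ref{degree} with the growth which an equation permits. The estimate is of Maillet type, \textit{cf.} \cite{Zhang}.

\begin{proposition}\label{lower}
If the series $F_{i,k}=(t\frac{d}{dt})^kF(q^it)$, for $0\leq i\leq R$ and $k\geq0$, are algebraically dependent over $\QQ(v,t)$, then $R\geq2N$.
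\end{proposition}

\begin{proof}
Choose a non-zero relation $P\in\QQ[v,t][z_{i,k}]$ of least total degree in the $z_{i,k}$. By minimality, its partial derivatives $\partial P/\partial z_{i,k}$, evaluated at $(F_{i,k})$, are not all zero. Let $\ell$ be the least of their orders in $t$, and let $p_{i,k}$ be their coefficients of $t^\ell$. Denote by $P_{<d}$ the result of evaluating $P$ with $F$ replaced by $\sum_{e<d}f_et^e$. For $d>\ell$, the coefficient of $t^{d+\ell}$ in Taylor's formula gives
\begin{equation}\label{taylor}
f_d\sum_{i,k}p_{i,k}\,d^kq^{id}=-[t^{d+\ell}]P_{<d}.
\end{equation}

Let $i_0\leq i_1$ be the least and the greatest $i$ for which some $p_{i,k}$ is non-zero. For large $d$, the left-hand side is a non-zero Laurent polynomial in $v$. By Lemma~\ref{degree}, its extreme exponents are
$$Nd^2+(n+2i_1)d+O(1)\qquad\text{and}\qquad-Nd^2-(n-2i_0)d+O(1).$$

The right-hand side is a $\QQ$-linear combination of products $v^e\prod_jf_{d_j}q^{e_jd_j}$, where $e$ is bounded, $0\leq e_j\leq R$, $d_j\leq d-1$ and $\sum_jd_j\leq d+\ell$. For large $d$, convexity gives $\sum_jd_j^2\leq(d-1)^2+(\ell+1)^2$. So all exponents on the right lie between
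$$-N(d-1)^2-nd+O(1)\qquad\text{and}\qquad N(d-1)^2+(n+2R)d+O(1).$$
Comparing the terms linear in $d$, we get $i_0\geq N$ and $i_1\leq R-N$. Hence $R\geq2N$.
\end{proof}

Theorem~\ref{order} follows from Propositions~\ref{upper} and~\ref{lower}. It implies that the relations between $F(t),\ldots,F(q^{2N}t)$ over $\QQ(v,t)$ form a prime ideal of height one. The irreducible equation of order $2N$ is therefore unique up to a factor in $\QQ(v,t)$. The recursion \eqref{taylor} applies to it, so this equation and finitely many initial coefficients determine $F(t)$.

The slopes with $N\leq0$ are elementary. A stable representation of dimension vector $(da,db)$ can only exist if $Nd^2\geq-1$. For $N<0$, there is thus at most one stable representation of slope $b/a$, and it is rigid. Then $A(t)$ equals $1$ or $E(t)$, and $F(t)$ is a polynomial. For $N=0$, we have $m=2$ and $a=b=1$, and $F(t)$ is rational by \eqref{acmr} and \eqref{framed}.

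\section{Central slope}\label{sec6}

Finally, let $a=b=1$ and $m\geq2$. Theorem~\ref{closed} then involves the series
$$\tau(t)=\sum_\lambda\frac{q^{(m-1)c(\lambda)}\,t^{|\lambda|}}{\prod_{\square\in\lambda}\{h(\square)\}^2}=1+\frac{t}{\{1\}^2}+\frac{q^{m-1}+q^{1-m}}{\{1\}^2\{2\}^2}\,t^2+\cdots.$$
The next identity is the rank one instance of the bilinear $q$-difference Toda equations of Bershtein, Gavrylenko and Marshakov \cite{BGM}. We include a proof.

\begin{proposition}\label{bilinear}
We have $\tau(qt)\,\tau(q^{-1}t)=\tau(t)^2+t\,\tau(q^{m-1}t)\,\tau(q^{1-m}t)$.
\end{proposition}

\begin{proof}
Consider
$$\phi(t)=\sum_{k\geq0}\frac{v^{(m-1)k^2+k}\,t^k}{(\{1\}\cdots\{k\})^2},\qquad\Delta_M(t)=\det\bigl(\phi(q^{i+j}t)\bigr)_{0\leq i,j<M}.$$
The Desnanot--Jacobi identity reads
$$\Delta_M(qt)\Delta_M(q^{-1}t)=\Delta_M(t)^2+\Delta_{M+1}(q^{-1}t)\Delta_{M-1}(qt).$$
By the Cauchy--Binet formula, $\Delta_M$ is the sum over $k_1>\cdots>k_M\geq0$ of $\prod_{r<s}(q^{k_r}-q^{k_s})^2$ times the product of the terms of $\phi$ of degrees $k_r$. For $k_r=\lambda_r+M-r$, we have (see \cite[I.1, Example 1]{Mac})
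$$\prod_{\square\in\lambda}\{h(\square)\}=\frac{\prod_r\{1\}\cdots\{k_r\}}{\prod_{r<s}\{k_r-k_s\}},\qquad\sum_r\bigl(k_r^2-(M-r)^2\bigr)=2c(\lambda)+(2M-1)|\lambda|.$$
It follows that
$$\Delta_M(t)=\tau_M(t')\prod_{k=0}^{M-1}v^{(m-1)k^2+(2M-1)k}t^k,\qquad t'=v^{m(2M-1)}t.$$
After cancelling the prefactors, the identity becomes
$$\tau_M(qt')\tau_M(q^{-1}t')=\tau_M(t')^2+t'\,\tau_{M+1}(q^{m-1}t')\tau_{M-1}(q^{1-m}t').$$
We regard $t'$ as the variable and let $M\to\infty$.
\end{proof}

\begin{corollary}
For $n=1$, the series $F(t)$ satisfies \eqref{acmr}. For $m\geq3$, it satisfies no algebraic $q$-difference equation of order less than $2m-4$, the order of \eqref{acmr}.
\end{corollary}

\begin{proof}
Put $H(t)=\tau(qt)\tau(q^{-1}t)/\tau(t)^2$. By Theorem~\ref{closed}, the following products telescope:
$$\prod_{i=1}^mH(v^{2i-m-1}t)=F(t),\qquad\prod_{j=1}^{m-2}F(v^{m-1-2j}t)=\frac{\tau(q^{m-1}t)\,\tau(q^{1-m}t)}{\tau(qt)\,\tau(q^{-1}t)}.$$
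Proposition~\ref{bilinear} thus says that $H(t)^{-1}=1-t\prod_{j=1}^{m-2}F(v^{m-1-2j}t)$. Substituting this into the first product gives \eqref{acmr}. The second claim is Theorem~\ref{order} with $N=m-2$.
\end{proof}

For $m=3$, the three terms of $\tau$ displayed above give the coefficients $1,1,1$ and $1,2,3,3,3,2,1$ for the first two framed moduli spaces, as listed in \cite{ACMR}. In this case Proposition~\ref{bilinear} is equivalent to
$$H(qt)\,H(q^{-1}t)=\frac{H(t)-1}{t\,H(t)^2},$$
which is a form of the first $q$-difference Painlev\'e equation. The series $F(t)=H(q^{-1}t)H(t)H(qt)$ is thus a product of three shifts of a formal solution of that equation.

\end{document}
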